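\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\ov}{\overline}
\newcommand{\mc}{\mathcal}

\title[Universal cycles on rationally connected varieties]{Universal cycles on rationally connected varieties over $\ov{\F}_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assume the Tate conjecture for divisors on surfaces over finite fields. We show that every smooth projective separably rationally connected variety over $\ov{\F}_p$ carries a universal family of $1$-cycles at every prime $\ell\neq p$. In dimension $3$, we show that a cohomological decomposition of the diagonal exists exactly when the Brauer group has no $\ell$-torsion, and that the product with any curve satisfies the integral Tate conjecture for $2$-cycles. The first two statements are false over $\C$. The main step, a theorem on Albanese varieties of spaces of curves, is unconditional and holds in every characteristic.
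\end{abstract}

\maketitle

\section{Introduction}

Let $\ov{\F}$ be an algebraic closure of $\F_p$, let $\ell\neq p$ be a prime, and let $Y$ be a smooth projective $\ov{\F}$-variety of dimension $m$. A cohomology class on $Y$ is a \emph{Tate class} if it is fixed by the Galois group of some finite field of definition. Denoting the group of Tate classes by a superscript $(1)$, we have cycle maps
\begin{equation}\label{cycle}
CH_r(Y)\otimes\Z_\ell\to H^{2m-2r}(Y,\Z_\ell(m-r))^{(1)}.
\end{equation}
Consider the following hypothesis.
\begin{itemize}
\item[(T)] The Tate conjecture holds for divisors on smooth projective surfaces over finite fields of characteristic $p$.
\end{itemize}
Schoen \cite[Theorem 0.5]{Sch} proved that (T) implies the surjectivity of (\ref{cycle}) for $r=1$ and all $Y$. For cycles of higher dimension, Steenrod operations give counterexamples \cite{CTS}. Scavia and Suzuki \cite{SS1} used these operations over finite fields to find non-algebraic geometrically trivial classes, and fourfolds with non-zero $H^3_{\nr}$.

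Over $\C$ there is a second source of non-algebraic classes, namely degenerations of very general varieties. Schoen's theorem says that, for $1$-cycles, this source disappears over $\ov{\F}$. One would like to know whether it also disappears for cycles of higher dimension. An important test is given by Voisin's obstructions to stable rationality.

Let $X$ be a smooth projective separably rationally connected variety of dimension $n$ over an algebraically closed field; we say that $X$ is \emph{SRC}. Set
\[H_3(X)\coloneqq H^{2n-3}(X,\Z_\ell(n-1)).\]
A \emph{universal $1$-cycle at $\ell$} consists of an abelian variety $J$ and a class $Z\in CH^{n-1}(J\times X)$ such that $Z_*\colon T_\ell J\to H_3(X)/\tors$ is an isomorphism. A \emph{cohomological $\Z_\ell$-decomposition of the diagonal} is an equality
\begin{equation}\label{dec}
[\Delta_X]=[X\times x]+[Z]\quad\text{in } H^{2n}(X\times X,\Z_\ell(n)),
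\end{equation}
where $x$ is a closed point and $Z$ is a $\Z_\ell$-cycle supported on $D\times X$ for some closed $D\subsetneq X$.

Voisin \cite{Voi15} found unirational complex threefolds with trivial Brauer group for which neither exists at $\ell=2$. Achter, Casalaina-Martin and Vial \cite{ACMV} extended these examples to positive characteristic. The examples are very general in their families, so they leave the following questions open.

\begin{q}\label{q1}
Does every SRC variety over $\ov{\F}$ have a universal $1$-cycle at $\ell$?
\end{q}

\begin{q}\label{q2}
For SRC threefolds over $\ov{\F}$, is the Brauer group the only obstruction to (\ref{dec})?
\end{q}

Schoen's theorem does not apply directly, because the classes involved are not classes of curves. In Question \ref{q2}, for example, one needs a $3$-cycle on a sixfold.

\subsection{Universal cycles and decomposition of the diagonal}

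Under (T), both questions have a positive answer.

\begin{thm}\label{main1}
Assume (T). Then every SRC variety over $\ov{\F}$, of any dimension, has a universal $1$-cycle at every prime $\ell\neq p$.
\end{thm}

\begin{thm}\label{main2}
Assume (T). Let $X$ be an SRC threefold over $\ov{\F}$ and let $\ell\neq p$.

(i) $X$ has a cohomological $\Z_\ell$-decomposition of the diagonal if and only if $\Br(X)\{\ell\}=0$.

(ii) For every smooth projective curve $C$ over $\ov{\F}$, the map (\ref{cycle}) is surjective for $Y=C\times X$ and $r=2$, and $H^3_{\nr}(C\times X,\Q_\ell/\Z_\ell(2))=0$.
\end{thm}

There is no restriction on $p$, no liftability assumption, and in (ii) no assumption on torsion in cohomology.

The results have limits. We have not removed (T), which enters only through Schoen's theorem. We work over $\ov{\F}$, and we do not settle the question of Colliot-Th\'el\`ene and Kahn \cite[Question 5.4]{CTK} on $H^3_{\nr}$ of arbitrary threefolds over a finite field; see \cite{SS3} for recent progress. Finally, (i) does not give a decomposition in the Chow group, which is a stronger property by an example of Ottem \cite{Ott}.

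\subsection{New ingredients}

For a smooth projective variety $Y$ of dimension $m$, set $H_1(Y)\coloneqq H^{2m-1}(Y,\Z_\ell(m))$. We reduce both theorems to statements about $1$-cycles by means of the following unconditional result.

\begin{thm}\label{main3}
Let $X$ be an SRC variety of dimension $n$ over an algebraically closed field in which $\ell$ is invertible. There exist a smooth projective curve $B$, a smooth projective variety $Y$, and classes $\Pi\in CH_1(B\times Y)$ and $\Gamma\in CH^{n-1}(Y\times X)$, such that
\[\Gamma_*\colon \Pi_*H_1(B)\to H_3(X)\]
is surjective with finite kernel.
\end{thm}

Surjectivity alone is due to Tian \cite{Tian} for threefolds and to Tian--Xu \cite{TX} in general. It is not enough here, since a Tate class need not lift to a Tate class along a surjection. It does lift when the kernel is finite.

The closest earlier result is Voisin's theorem \cite{Voi22} that the intermediate Jacobian of a rationally connected complex threefold is the Albanese variety of a surface parametrizing $1$-cycles. Theorem \ref{main3} is a version of it, at the prime $\ell$, which allows any dimension and any characteristic and includes torsion. Schoen's theorem was applied to curve classes on rationally connected varieties by Voisin \cite{Voi13}, and to abelian varieties by Scavia--Suzuki \cite{SS2}.

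For the proof, we let $\mc{A}$ be the direct limit of the Albanese varieties of the spaces of unobstructed curves through a fixed point of $X$. The key step is that gluing two curves at points where they meet does not change their total class in $\mc{A}$ (Proposition \ref{gluing}). This lets us assign a class in $\mc{A}$ to every $1$-cycle, compatibly with rational equivalence. The Bloch--Srinivas argument then shows that whatever dies in $H_3(X)\otimes\Q$ already dies in $\mc{A}$.

Removing obstructions by attaching rational curves goes back to Koll\'ar--Miyaoka--Mori and Graber--Harris--Starr \cite{GHS}. The idea of lifting relations between $1$-cycles to the smooth locus of a space of stable maps is due to Koll\'ar--Tian \cite{KT} and Tian \cite{Tian}.

\subsection{Structure of the paper}

Section \ref{sec2} collects what we need on spaces of curves. In Section \ref{sec3} we construct the map from $1$-cycles to $\mc{A}$. The three theorems are proved in Section \ref{sec4}.

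\subsection{Notation}

Varieties are integral. Curves may be reducible or disconnected when they are sources of maps to $X$. For an abelian group $H$, we write $H\{\ell\}$ for its $\ell$-primary torsion. The Jacobian of $B$ is $J(B)$, and $V_\ell\coloneqq T_\ell\otimes\Q$. We use the identification $H_1(Y)\otimes\Q=V_\ell\Alb(Y)$, which is compatible with correspondences.

\section{Preliminaries on pointed curves}\label{sec2}

In Sections \ref{sec2} and \ref{sec3}, $k$ is an algebraically closed field, $X$ is an SRC $k$-variety of dimension $n\geq 2$, and $x\in X(k)$. We fix an algebraically closed extension $L/k$ of cardinality greater than that of $k$. Curves are defined over $L$ unless we say otherwise.

\subsection{Albanese varieties}

A smooth $k$-variety $T$, proper or not, has a universal morphism to an abelian variety $\Alb(T)$, unique up to translation \cite{Ser}. We use three standard facts about maps to abelian varieties \cite[\S 3]{Mil}. A rational map from a smooth variety is a morphism. A morphism from a rational variety is constant. A morphism from a product of two smooth varieties with rational points is a sum of morphisms from the factors.

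For an abelian variety $A$ over $k$, set $\langle A\rangle\coloneqq A(L)/A(k)$. This is a $\Q$-vector space, which is zero only if $A=0$. The functor $\langle-\rangle$ is exact on abelian varieties up to isogeny. Every $t\in T(L)$ has a well-defined class in $\langle\Alb(T)\rangle$, which is zero if $t\in T(k)$.

\subsection{Flexible curves}

A \emph{pointed curve} is a stable map $f\colon (C,o)\to X$ with $C$ connected and $f(o)=x$. Let $E$ be a finite set of smooth points of $C$ different from $o$, and consider
\[df\colon H^0(C,f^*\Omega_X\otimes\omega_C(o+E))\to H^0(C,\Omega_C\otimes\omega_C(o+E)).\]
We call a section $\sigma$ of the source an \emph{obstruction} if the support of $df(\sigma)$ has at most one point. We say that $C$ is \emph{$E$-flexible} if every obstruction is zero, and \emph{flexible} if this holds for $E=\emptyset$. An $E$-flexible curve is flexible.

\begin{lem}\label{deform}
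Flexible pointed curves form an open substack $\mc{M}$ of the stack of pointed curves, and $\mc{M}$ is smooth over $k$. Locally on $\mc{M}$, each node persists exactly along a smooth divisor. On the stack of flexible curves with $r$ ordered points $E$, the $E$-flexible locus is open, and evaluation to $X^r$ is smooth on it.
\end{lem}

\begin{proof}
By Serre duality, $df$ is the transpose of
\[\delta\colon\Ext^1(\Omega_C,\mc{O}_C(-o-E))\to H^1(C,f^*T_X(-o-E)).\]
The source of $\delta$ is the space of first-order deformations of the marked curve $(C,o,E)$. The cokernel of $\delta$ is the usual obstruction space for the marked stable map, relative to evaluation at $o$ and $E$.

The sections of $\Omega_C\otimes\omega_C(o+E)$ supported at a node $\nu$ form a line. Its annihilator is the hyperplane of deformations preserving $\nu$. Thus $C$ is $E$-flexible if and only if $\delta$ is surjective and remains so on each of these hyperplanes. The first condition is open and makes evaluation to $X^{r+1}$ smooth. Given the first, the second says that each node persists along a divisor which is smooth over $X^{r+1}$, and this is open too. It remains to restrict to the locus $f(o)=x$.
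\end{proof}

A \emph{component} will mean a connected component $M$ of $\mc{M}$. It is of finite type, and its general member has smooth source by Lemma \ref{deform}.

Choosing a basis of the sections of a fixed large power of $\omega_C(o)\otimes f^*\mc{O}_X(3)$ defines a $\mathrm{GL}$-torsor over $M$. Its total space is a smooth quasi-projective variety, by the Hilbert scheme construction of stable maps \cite{AO}. Families of curves lift to this variety Zariski-locally, and its morphisms to abelian varieties descend to $M$. We therefore treat $M$ as a smooth variety, and write $\Alb(M)$ for its Albanese variety.

\subsection{Sums, gluings and legs}

Let $C_1,\dots,C_m$ be pointed curves, with $m\geq2$. Take a stable $(m+1)$-pointed curve of genus $0$, called the \emph{hub}, and map it to $x$. Attach the base points of the $C_i$ to the first $m$ markings, and use the last marking as base point. The result is a pointed curve $C_1+\dots+C_m$.

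Suppose that $E_1\subset C_1$ and $E_2\subset C_2$ are ordered $r$-tuples of points as above, with the same image in $X^r$. We may then also identify $E_1$ with $E_2$. For $m=2$ we denote the result by $C_1\# C_2$.

\begin{lem}\label{sum}
(a) If $C_i$ is $E_i$-flexible for every $i$, then $C_1+\dots+C_m$ is $(\bigcup E_i)$-flexible.

(b) If $C_1$ is $E_1$-flexible and the other $C_i$ are flexible, then the curve obtained from $C_1+\dots+C_m$ by identifying $E_1$ with $E_2$ is flexible.
\end{lem}

\begin{proof}
The restriction of an obstruction $\sigma$ to a subcurve may have simple poles at the attaching nodes, and its image under $df$ is still supported on at most one point. There is no pole at a node if $\sigma$ vanishes on the other branch.

In (a), $\sigma$ thus vanishes on every $C_i$. In (b), it vanishes first on $C_1$ and then on the other $C_i$. In both cases, what remains is a section of $\Omega_{X,x}\otimes\omega(o)$ on the hub. This sheaf has no non-zero sections.
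\end{proof}

Hubs are parametrized by the rational variety $\ov{M}_{0,m+1}$. Hence the choice of hub affects neither the component of such a curve nor its image in the Albanese variety of that component. In particular, the components form a commutative semigroup under $+$.

A \emph{leg} is a morphism $w\colon\P^1\to X$ with $w(0)=x$ and $w^*T_X$ ample. With base point $0$ it is $\{\infty\}$-flexible, because $H^0(\P^1,w^*\Omega_X)=0$. Legs form a scheme $W$, and evaluation at $\infty$ is a smooth morphism $W\to X$. By \cite[Proposition 3.2]{TX}, which refines a theorem of Koll\'ar \cite{Kol}, there is an irreducible component $W_0\subset W$ such that $W_0\to X$ is surjective with geometrically integral generic fiber.

Let $g\colon D\to X$ be any morphism from a projective nodal curve. A \emph{system of legs} $\mathbf{w}$ on $D$ consists of distinct smooth points $c_1,\dots,c_m$, called the \emph{feet}, and legs $w_i$ with $w_i(\infty)=g(c_i)$. We require at least three feet on each irreducible component. Put $\Sigma\mathbf{w}\coloneqq w_1+\dots+w_m$. Let $D\star\mathbf{w}$ be the pointed curve obtained from $D\sqcup\Sigma\mathbf{w}$ by identifying $c_i$ with the point $\infty$ of $w_i$, for all $i$. We call $\mathbf{w}$ \emph{admissible} if $D\star\mathbf{w}$ is flexible.

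\begin{lem}\label{legs}
(a) Let $E\subset D$ be a finite set of smooth points. There is a system $\mathbf{w}$, with feet outside $E$, such that $D\star\mathbf{w}$ is $E$-flexible.

(b) Suppose that $D$ is smooth and that $g$ is defined over a perfect field $F\supset k$. There is an admissible system over $\ov{F}$ such that $D\star\mathbf{w}$ and $\Sigma\mathbf{w}$ are defined over $F$.
\end{lem}

\begin{proof}
(a) An obstruction $\sigma$ on $D\star\mathbf{w}$ vanishes on the legs and on the hub. It is therefore an element of $Q\coloneqq H^0(D,g^*\Omega_X\otimes\omega_D(E))$.

Near a foot $c_i$, write the curve as $uv=0$, with $u$ a parameter on $D$ and $v$ a parameter on the leg. In local coordinates on $X$, write $f=g(u)+w_i(v)$ and $\sigma=u\eta(u)\otimes du/u$. Since $uv\,dv=u^2dv=0$, we get
\[df(\sigma)=\bigl(u\,(\eta(u)\cdot g'(u))\,du+(\eta(0)\cdot w_i'(0))\,u\,dv\bigr)\otimes du/u.\]
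The form $u\,dv$ generates the torsion of the sheaf of differentials at the node. So $c_i$ lies in the support of $df(\sigma)$ whenever $\sigma(c_i)$ does not annihilate the tangent vector of $w_i$ at $\infty$. In that case we say that $(c_i,w_i)$ \emph{detects} $\sigma$.

For $0\neq\sigma\in Q$, the pairs detecting $\sigma$ form an open subset of $D^{\mathrm{sm}}\times_XW$. It is non-empty. Indeed, choose $c$ with $\sigma(c)\neq0$ and a leg ending at $g(c)$, and precompose the leg with $t\mapsto t^2$. The new leg $w$ satisfies $H^1(\P^1,w^*T_X(-3))=0$. It can thus be deformed, with fixed endpoints, to have a general tangent vector at $\infty$.

As $Q$ is finite-dimensional, finitely many pairs with distinct feet outside $E$ detect all non-zero elements of $Q$. Take two such collections with disjoint feet, and add legs until each component of $D$ has three feet. Every non-zero $\sigma$ is then detected twice, so it is not an obstruction.

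(b) Call a point of $(D\times_XW)(\ov{F})$ \emph{good} if its Galois conjugates have pairwise distinct feet. Every non-empty open subset of $D\times_XW$ contains a quasi-projective curve which is quasi-finite over $D$. On this curve, the pairs of distinct points with the same foot form a family of dimension at most $1$. Each pair imposes two conditions on hyperplanes, so a general hyperplane section over the infinite field $F$ consists of good points.

Good points are therefore Zariski dense, and we may carry out (a) with full Galois orbits. For the hub, take $\P^1_F$ with base point $\infty$, and embed the set of legs equivariantly in $\mathbb{A}^1(\ov{F})$.
\end{proof}

\subsection{Large components}

For a component $N$, let $N_r$ parametrize the curves of $N$ together with an ordered $r$-tuple $E$ of distinct smooth points different from $o$. It is smooth and irreducible. Let $N_r^\circ\subset N_r$ be the $E$-flexible locus. Let $M_0$ be the component containing the legs of $W_0$.

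\begin{lem}\label{large}
Let $M$ be a component and $r\geq1$. For all large $m$, the component $N=M+mM_0$ has the following properties.

(a) Every morphism from the geometric generic curve of $N$ to an abelian variety defined over $k$ is constant.

(b) The evaluation map $N_r^\circ\to X^r$ has geometrically integral generic fiber.
\end{lem}

\begin{proof}
(a) Choose $C\in M(k)$ with smooth source and base point $o_C$, and choose $a\geq0$ with $H^1(C,f^*T_X(a\,o_C))=0$. Let $m>a$, and form $C+w_1+\dots+w_m$ with $w_i\in W_0(k)$ and a smooth hub $H$. By Lemma \ref{deform}, this curve has a one-parameter smoothing $f\colon\mc{C}\to X$ in $N$ with regular total space. Regard the components of the special fiber as divisors on $\mc{C}$, and put
\[\mc{F}\coloneqq f^*T_X(-o+w_1+\dots+w_m-aC).\]
The restriction of $\mc{F}$ to the special fiber has a filtration with graded pieces
\[w_i^*T_X(-2),\qquad \mc{O}_H(m-a-2)^{\oplus n},\qquad f^*T_X|_C(a\,o_C).\]
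All of these have vanishing $H^1$. Hence $H^1(f^*T_X(-o))=0$ on the generic fiber, and $N$ dominates the moduli stack of curves of the relevant genus. The generic curve of a given genus degenerates to a rational nodal curve. Its Jacobian therefore has no non-zero isogeny factor defined over $k$.

(b) Let $m\geq r$. Varying $w_1,\dots,w_r$ and marking their points $\infty$ gives an $X^r$-morphism $W_0^r\to N_r^\circ$, by Lemma \ref{sum}(a). The generic fiber of $N_r^\circ\to X^r$ is thus smooth, irreducible, and receives a morphism from a geometrically integral variety. Hence it is geometrically integral.
\end{proof}

\section{The stable Albanese map}\label{sec3}

\subsection{Additivity under gluing}

Adding a curve of $M'$ induces a homomorphism $t_{M'}\colon\Alb(M)\to\Alb(M+M')$, independent of the curve. We have $t_{M''}t_{M'}=t_{M'+M''}$. These maps form a filtered system: if $M+M'=M+M''$, then $t_Mt_{M'}=t_Mt_{M''}$. Define the $\Q$-vector space
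\[\mc{A}\coloneqq\varinjlim_M\,\langle\Alb(M)\rangle.\]
If $M'$ is chosen so that $\Ker(t_{M'})$ has maximal dimension, then
\begin{equation}\label{kernel}
\Ker\bigl(\langle\Alb(M)\rangle\to\mc{A}\bigr)=\Ker\langle t_{M'}\rangle.
\end{equation}

Every flexible pointed curve $C$ has a class $[C]\in\mc{A}$, which is zero if $C$ is defined over $k$. Since a morphism from $M\times M'$ to an abelian variety is a sum of morphisms from the factors, we have $[C+C']=[C]+[C']$.

\begin{prop}\label{gluing}
Let $C$ be $E$-flexible and $C'$ be flexible. Let $E'\subset C'$ be an $r$-tuple with the same image in $X^r$ as $E$. Then $[C\#C']=[C]+[C']$.
\end{prop}

\begin{proof}
We may assume $r\geq1$. Let $M$ and $M'$ be the components of $C$ and $C'$. Choose $m>r$ such that Lemma \ref{large} applies to $N=M+mM_0$ and $N'=M'+mM_0$. The fiber product $P\coloneqq N_r^\circ\times_{X^r}N'_r$ is smooth over $N'_r$, and it is irreducible by Lemma \ref{large}(b). By Lemma \ref{sum}(b), gluing maps $P$ to a component $N''$. Let $\phi\colon P\to A\coloneqq\Alb(N'')$ be the resulting morphism.

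We claim that a positive multiple of $\phi$ factors through $N\times N'$. Let $F=k(X^r)$, and let $U$ and $U'$ be the generic fibers of $N_r^\circ$ and $N_r'^\circ$ over $X^r$. They have points $u_0$ and $u_0'$ over a separable extension $F'/F$ of some finite degree $e$. Over $F'$ we have
\[\phi(u,u')=\phi(u,u_0')+\phi(u_0,u')-\phi(u_0,u_0').\]
Taking the trace to $F$ gives $e\phi=\alpha+\alpha'$, for rational maps $\alpha\colon N_r\dashrightarrow A$ and $\alpha'\colon N'_r\dashrightarrow A$. By Lemma \ref{large}(a), these are constant on the generic fibers of $N_r\to N$ and $N_r'\to N'$. So they come from rational maps on $N$ and $N'$, which are morphisms. The identity $e\phi=\alpha+\alpha'$ then holds on all of $P$, and the claim follows.

Let $R$ be a sum of $m$ legs of $W_0$, defined over $k$. Let $E_0\subset R$ consist of the points $\infty$ of the first $r$ legs. Above $(C+R,C'+R)\in (N\times N')(L)$ we have two points of $P$, with markings $(E,E')$ and $(E_0,E_0)$. By the claim, the two glued curves have the same class in $\mc{A}$. Up to a change of hub, they are $(C\#C')+R+R$ and $C+C'+(R\#R)$. Both $R$ and $R\#R$ are defined over $k$, so their classes vanish.
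\end{proof}

\subsection{The class of a $1$-cycle}

Let $g\colon D\to X$ be a morphism from a projective nodal curve. Choose an admissible system of legs and set
\[\theta(D)\coloneqq[D\star\mathbf{w}]-[\Sigma\mathbf{w}]\in\mc{A}.\]

\begin{lem}\label{theta}
(a) The class $\theta(D)$ does not depend on $\mathbf{w}$.

(b) If $D=D_1\cup D_2$ and the $D_i$ have no common component, then $\theta(D)=\theta(D_1)+\theta(D_2)$.

(c) Let $S$ be a smooth projective surface over $L$ with a morphism to $X$. Then $\theta$ takes the same value on linearly equivalent nodal curves in $S$.
\end{lem}

\begin{proof}
(a) Adding a leg $w$ with a new foot replaces $D\star\mathbf{w}$ by $w\#(D\star\mathbf{w})$, up to a change of hub. The new system is admissible, and it gives the same class by Proposition \ref{gluing}. So two admissible systems with disjoint feet give the same class as their union. Two arbitrary systems can be compared with a third whose feet avoid both, by Lemma \ref{legs}(a).

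(b) Let $E=D_1\cap D_2$. Choose systems $\mathbf{w}_i$ on $D_i$ such that $D_i\star\mathbf{w}_i$ is $E$-flexible. Up to a change of hub, $D\star(\mathbf{w}_1\cup\mathbf{w}_2)$ is $(D_1\star\mathbf{w}_1)\#(D_2\star\mathbf{w}_2)$. Now apply Proposition \ref{gluing}.

(c) Let $(D_s)$ be the pencil spanned by the two curves, and let $U\subset\P^1_L$ be the open set where $D_s$ is nodal. It is enough to show that $\theta(D_s)$ is Zariski-locally constant on $U$.

Since $W\to X$ is smooth and flexibility is open, an admissible system on one fiber extends to a family of admissible systems over a connected \'etale neighborhood $U'\to U$. Thus there are an abelian variety $A$ over $k$, a map $\langle A\rangle\to\mc{A}$, and a morphism $\phi\colon U'\to A_L$, such that $\phi(s')$ maps to $\theta(D_s)$ whenever $s'$ lies above $s$. By (\ref{kernel}), we may replace $A$ by a quotient and assume that $\langle A\rangle\to\mc{A}$ is injective.

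Over a dense open $U_1\subset U$, the map $U'\to U$ is finite \'etale, say of degree $e$. The trace of $\phi$ is a morphism $U_1\to A_L$, which is constant because $U_1$ is rational. So $e\,\theta(D_s)$, and hence $\theta(D_s)$, is constant on $U_1$. It follows that $\phi$ maps all but finitely many $L$-points of $U'$ to one coset of $A(k)$. As $L$ has greater cardinality than $k$, the morphism $\phi$ is constant.
\end{proof}

Define $\theta$ on integral curves in $X_L$ by passing to the normalization, and extend it linearly to $1$-cycles.

\begin{prop}\label{chow}
The map $\theta$ factors through a homomorphism $CH_1(X_L)\to\mc{A}$. For every morphism $g\colon D\to X$ from a smooth projective curve, we have $\theta(D)=\theta(g_*[D])$.
\end{prop}

\begin{proof}
Let $S$ be a smooth projective surface with a morphism to $X$. By Lemma \ref{theta}(b),(c) and Bertini's theorem, the value of $\theta$ on a smooth member of a very ample linear system is well defined and additive in the line bundle. It therefore extends to a homomorphism $\theta_S\colon\Pic(S)\to\mc{A}$.

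Let $D\subset S$ be a smooth curve. Choose a smooth very ample $H$, transversal to $D$, with $D+H$ very ample. Then $\theta(D)+\theta(H)=\theta(D\cup H)=\theta_S(D+H)$, so $\theta(D)=\theta_S(D)$.

Take $S=\P^2$ with a constant map to $X$. A smooth conic is linearly equivalent to twice a line, so $\theta(\P^1)=2\theta(\P^1)$. Thus $\theta$ vanishes on constant maps from $\P^1$.

Next let $D\to D'$ be a finite morphism of degree $e$ between smooth connected projective curves, and let $D'\to X$ be any morphism. A finite extension of a one-variable function field over $L$ is simple. So $D$ maps birationally onto a curve in $D'\times\P^1$, and it embeds in an iterated blow-up $S$ of this surface. Map $S$ to $X$ through $D'$. In $\Pic(S)$, the class of $D$ is $e$ times that of a section, plus a combination of fiber components. The latter are smooth rational curves contracted in $X$. Hence $\theta(D)=e\,\theta(D')$.

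This proves the second assertion: take for $D'$ the normalization of $g(D)$, or $D'=\P^1$ if $g$ is constant.

Finally, rational equivalence is generated by the cycles $g_*\mathrm{div}(\varphi)$, where $g\colon S\to X_L$ is a morphism from a smooth projective surface and $\varphi\in L(S)^\times$. After blowing up, the components of $\mathrm{div}(\varphi)$ are smooth. Then $\theta(g_*\mathrm{div}(\varphi))=\theta_S(\mathrm{div}(\varphi))=0$.
\end{proof}

\subsection{Families of $1$-cycles}

\begin{lem}\label{family}
Let $T$ be a smooth $k$-variety and $Z\in CH^{n-1}(T\times X)$. There exist a smooth variety $T'$, finite flat and purely inseparable over a dense open subset of $T$, components $M^\pm$, and morphisms $u^\pm\colon T'\to M^\pm$, such that:

(a) the pullback of $Z$ to $T'\times X$ is the difference of the cycles swept out by the families $u^+$ and $u^-$;

(b) $\theta(Z_t)=[u^+(t)]-[u^-(t)]$ for all $t\in T'(L)$.
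\end{lem}

\begin{proof}
Over the perfect closure $F$ of $k(T)$, write the generic fiber of $Z$ as $g^+_*[D^+]-g^-_*[D^-]$, with $D^\pm$ non-empty smooth projective curves. Choose systems $\mathbf{w}^\pm$ as in Lemma \ref{legs}(b), and put
\[u^\pm\coloneqq(D^\pm\star\mathbf{w}^\pm)+\Sigma\mathbf{w}^\mp.\]
These data are defined over a finite subextension of $F/k(T)$, and they spread out to a suitable $T'$. After shrinking $T'$, (a) holds and the systems are admissible on all fibers. Then (b) follows from the definition of $\theta$ and Proposition \ref{chow}.
\end{proof}

\begin{cor}\label{regular}
Suppose that $T$ is also projective. If $z\in CH_0(T_L)$ has degree $0$ and trivial image in $\Alb(T)(L)$, then $\theta(Z_*z)=0$.
\end{cor}

\begin{proof}
By Lemma \ref{family}(b), the function $t\mapsto\theta(Z_t)$ on $T'(L)$ comes from a morphism $T'\to\Alb(M^++M^-)$. Its trace is a rational map on $T$, which factors through $\Alb(T)$. On a dense open subset of $T$, this trace computes $\deg(T'/T)\cdot\theta(Z_t)$. Now move $z$ into that open subset.
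\end{proof}

\section{Proof of Theorems \ref{main1}, \ref{main2} and \ref{main3}}\label{sec4}

\subsection{Proof of Theorem \ref{main3}}\label{proof3}

\begin{proof}
We may assume $n\geq2$. By \cite[Theorem 1.9]{TX}, $H_3(X)$ is generated by the Gysin images of the groups $H^1(S,\Z_\ell(1))$, for morphisms $S\to X$ from smooth projective surfaces. Finitely many surfaces suffice. Let $P$ be the product of their reduced Picard varieties. The Poincar\'e divisors give a family of $1$-cycles on $X$ over $P$ which induces a surjection $H_1(P)\to H_3(X)$.

Restrict this family to a smooth complete intersection curve $B\subset P\times\P^1$. By weak Lefschetz, we obtain $Z\in CH^{n-1}(B\times X)$ such that
\[Z_*\colon H_1(B)\to H_3(X)\]
is surjective. After replacing $B$ by a purely inseparable cover, we may assume that the maps $u^\pm$ of Lemma \ref{family} are defined on a dense open $B^\circ\subset B$.

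\smallskip
\emph{Step 1: the kernel of $Z_*$.} We have $CH_0(X_L)=\Z$. By Bloch--Srinivas \cite{BS} and de Jong's alterations \cite{dJ},
\[\Delta_X=X\times x+(j\times\mathrm{id})_*\Lambda\quad\text{in } CH^n(X\times X)\otimes\Q.\]
Here $j\colon D\to X$ is a morphism from a disjoint union of smooth projective varieties of dimension $n-1$, and $\Lambda\in CH^{n-1}(D\times X)\otimes\Q$. Hence $\Lambda_*j^*$ is the identity on $CH_1(X_L)\otimes\Q$ and on $H_3(X)\otimes\Q$.

Let $K\subset J(B)$ be the largest abelian subvariety killed by $j^*Z_*\colon J(B)\to\Alb(D)$. Since $j^*$ is injective on $H_3(X)\otimes\Q$, we have
\begin{equation}\label{K}
V_\ell K=\Ker\bigl(Z_*\colon H_1(B)\otimes\Q\to H_3(X)\otimes\Q\bigr).
\end{equation}
For $a\in K(L)$, the zero-cycle $j^*Z_*a$ has degree $0$ and trivial Albanese class on each component of $D$. Corollary \ref{regular}, applied to a multiple of $\Lambda$, gives
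\begin{equation}\label{vanish}
\theta(Z_*a)=\theta(\Lambda_*j^*Z_*a)=0.
\end{equation}

\smallskip
\emph{Step 2: killing $K$ in one component.} Adding fixed curves defined over $k$ to the families $u^\pm$ does not change the classes $[u^\pm(b)]$. It changes their cycles only by constant families, which act trivially on $H_1(B)$. So we may assume that $u^+$ and $u^-$ map to the same component $N$. The difference of their Albanese maps induces a homomorphism $h\colon J(B)\to\Alb(N)$.

Represent $a\in K(L)$ by a divisor supported in $B^\circ_L$. By Lemma \ref{family}(b) and (\ref{vanish}), the image of $h(a)$ in $\mc{A}$ is zero. By (\ref{kernel}), after adding one more fixed curve to both families, the map $\langle K\rangle\to\langle\Alb(N)\rangle$ is zero. This means that
\begin{equation}\label{hK}
h(K)=0.
\end{equation}

\smallskip
\emph{Step 3: passing to a projective variety.} Let $T$ be the smooth quasi-projective variety attached to $N$ in Section \ref{sec2}, and let $\mc{Z}\in CH^{n-1}(T\times X)$ be the cycle of the universal curve. After shrinking $B^\circ$, lift $u^\pm$ to $T$.

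Apply Gabber's theorem \cite[Theorem 2.1]{IT} to a projective closure of $T$. We obtain a smooth projective variety $Y$, an open subset $Y^\circ$, and a proper generically finite morphism $\pi\colon Y^\circ\to T$ of degree $d$ prime to $\ell$. Let $\Xi\subset T\times Y$ be the transposed graph of $\pi$, which is closed. Let $\Gamma\in CH^{n-1}(Y\times X)$ be an extension of $(\pi\times\mathrm{id})^*\mc{Z}$. The projection formula gives $\Gamma\circ\Xi=d\mc{Z}$.

Let $\Pi\in CH_1(B\times Y)$ be an extension of $(u^+\times\mathrm{id})^*\Xi-(u^-\times\mathrm{id})^*\Xi$. Then $\Gamma\circ\Pi-dZ$ is the sum of a constant family and a cycle supported over $B\setminus B^\circ$. Both act trivially on $H_1(B)$, so
\begin{equation}\label{factor}
\Gamma_*\Pi_*=dZ_*\colon H_1(B)\to H_3(X).
\end{equation}
In particular, $\Gamma_*$ maps $\Pi_*H_1(B)$ onto $H_3(X)$.

The Albanese classes of the zero-cycles $\Xi_t$ define a morphism $T\to\Alb(Y)$. Hence $\Pi_*\colon J(B)\to\Alb(Y)$ factors through $h$, and it kills $K$ by (\ref{hK}). If $\gamma\in H_1(B)$ satisfies $\Gamma_*\Pi_*\gamma=0$, then $\gamma\in V_\ell K$ by (\ref{factor}) and (\ref{K}). Thus $\Pi_*\gamma$ lies in the finite group $H_1(Y)_{\tors}$.
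\end{proof}

\subsection{Proof of Theorem \ref{main1}}

From now on $k=\ov{\F}$. Galois actions refer to a finite field over which all the objects under discussion are defined.

\begin{prop}\label{tensor}
Assume (T). Let $X$ and $X'$ be SRC varieties and $S$ be a smooth projective variety over $\ov{\F}$.

(a) Every Tate class in $H^1(S,\Z_\ell)\otimes H_3(X)$ maps to the class of a $\Z_\ell$-cycle on $S\times X$.

(b) Every Tate class in $H_3(X')\otimes H_3(X)(-1)$ maps to the class of a $\Z_\ell$-cycle on $X'\times X$ whose projection to $X'$ has dimension at most $2$.
\end{prop}

\begin{proof}
Take $Y$, $\Gamma$ and $G\coloneqq\Pi_*H_1(B)\subset H_1(Y)$ from Theorem \ref{main3}. In (b), let $H'=H_3(X')$, and let $Y',\Gamma',G'$ be the same data for $X'$. In (a), let $H'=H^1(S,\Z_\ell(1))$, let $Y'$ be the reduced Picard variety of $S$, let $\Gamma'$ be a Poincar\'e divisor, and let $G'=H_1(Y')$. In both cases
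\[\Gamma'_*\otimes\Gamma_*\colon G'\otimes G(-1)\to H'\otimes H_3(X)(-1)\]
is Galois-equivariant and surjective, with finite kernel.

The preimages of a Tate class $\xi$ thus form a finite set, stable under an open subgroup of the Galois group. Each of them is therefore a Tate class. Choose one, and map it to the cohomology of $Y'\times Y$. By Schoen's theorem, the result is the class of some $\gamma\in CH_1(Y'\times Y)\otimes\Z_\ell$. The cycle $(\Gamma'\times\Gamma)_*\gamma$ represents $\xi$ up to sign. This proves (a).

To bound the support in (b), it is enough to treat the image $\gamma$ of a smooth projective curve $C\to Y'\times Y$. Let $Z'\in CH_2(C\times X')$ and $Z\in CH_2(C\times X)$ be the pullbacks of $\Gamma'$ and $\Gamma$. Then $(\Gamma'\times\Gamma)_*\gamma=Z\circ{}^tZ'$. This class is supported over the image in $X'$ of a $2$-cycle representing $Z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
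With the notation of \S\ref{proof3}, let $J\coloneqq J(B)/K$. By (\ref{K}), the surjection $Z_*$ induces a Galois-equivariant isomorphism $T_\ell J\simeq H_3(X)/\tors$. Lift it to a $\Z_\ell$-linear map $s\colon T_\ell J\to H_3(X)$. There are only finitely many lifts, so $s$ is a Tate class in $H^1(J,\Z_\ell)\otimes H_3(X)$.

By Proposition \ref{tensor}(a), $s$ is induced by a $\Z_\ell$-cycle on $J\times X$. Replace its coefficients by integers congruent to them modulo $\ell$. By Nakayama's lemma, the new cycle still induces an isomorphism $T_\ell J\to H_3(X)/\tors$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

We recall some facts on an SRC threefold $X$. It is simply connected \cite[Corollaire 3.6]{Deb}, so $H^1(X,\Z_\ell)$ and $H^5(X,\Z_\ell)$ vanish and $H^2(X,\Z_\ell)$ is torsion-free. By the Bloch--Srinivas argument, $\Br(X)\{\ell\}$ has finite exponent. The Kummer sequence then shows that $H^2(X,\Z_\ell(1))$ is generated by divisors, and that $\Br(X)\{\ell\}\simeq H^3(X,\Z_\ell(1))_{\tors}$. Finally, $H^4(X,\Z_\ell(2))$ is generated by curves \cite[Theorem 1.6]{TX}.

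\begin{proof}[Proof of Theorem \ref{main2}]
(i) Suppose that (\ref{dec}) holds, and let $\alpha\in H^3(X,\Z_\ell)$ be torsion. Then $\alpha=Z^*\alpha$. Each component of $Z$ lifts to $\tilde{D}\times X$, where $\tilde{D}$ is a resolution of its image under the first projection. Its contribution to $Z^*\alpha$ is zero if $\dim\tilde{D}<2$. If $\dim\tilde{D}=2$, the contribution factors through the torsion-free group $H^1(\tilde{D},\Z_\ell(-1))$, so it is again zero. Hence $\alpha=0$, and $\Br(X)\{\ell\}=0$.

Conversely, suppose that $\Br(X)\{\ell\}=0$. By the facts above and Poincar\'e duality, $H^*(X,\Z_\ell)$ is torsion-free. So $[\Delta_X]$ is the sum of its K\"unneth components, which are Tate classes. Those of type $(0,6)$ and $(6,0)$ are $[X\times x]$ and $[x\times X]$. Those of type $(2,4)$ and $(4,2)$ are $\Z_\ell$-combinations of products of a divisor and a curve. By Proposition \ref{tensor}(b), the component of type $(3,3)$ is the class of a $\Z_\ell$-cycle which does not dominate the first factor. This gives (\ref{dec}).

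(ii) The cohomology of $C$ is torsion-free, so
\[H^4(C\times X,\Z_\ell(2))=H^4(X,\Z_\ell(2))\oplus\bigl(H^1(C,\Z_\ell)\otimes H_3(X)\bigr)\oplus H^2(X,\Z_\ell(1)).\]
The outer summands are algebraic. The Tate classes of the middle summand are algebraic by Proposition \ref{tensor}(a). Thus (\ref{cycle}) is surjective.

A class with a non-zero algebraic multiple is a Tate class, because the torsion of $H^4(C\times X,\Z_\ell(2))$ is finite. Hence the cokernel of
\[CH^2(C\times X)\otimes\Z_\ell\to H^4(C\times X,\Z_\ell(2))\]
is torsion-free. By \cite[Th\'eor\`eme 1.1]{Kahn} and \cite[Th\'eor\`eme 2.2]{CTK}, the torsion of this cokernel is the quotient of $H^3_{\nr}(C\times X,\Q_\ell/\Z_\ell(2))$ by its maximal divisible subgroup. So the unramified cohomology group is divisible. It also has finite exponent, by the Bloch--Srinivas argument (see \cite[\S3]{CTK}), because $CH_0((C\times X)_L)$ is supported on the curve $C\times x$. It is therefore zero.
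\end{proof}

\begin{thebibliography}{99}

\bibitem{AO}
D. Abramovich and F. Oort, Stable maps and Hurwitz schemes in mixed characteristics, \emph{Contemp. Math.} 276 (2001), 89--100.

\bibitem{ACMV}
J. Achter, S. Casalaina-Martin and C. Vial, Decomposition of the diagonal, intermediate Jacobians, and universal codimension-2 cycles in positive characteristic, arXiv:2007.07470.

\bibitem{BS}
S. Bloch and V. Srinivas, Remarks on correspondences and algebraic cycles, \emph{Amer. J. Math.} 105 (1983), 1235--1253.

\bibitem{CTK}
J.-L. Colliot-Th\'el\`ene and B. Kahn, Cycles de codimension 2 et $H^3$ non ramifi\'e pour les vari\'et\'es sur les corps finis, \emph{J. K-Theory} 11 (2013), 1--53.

\bibitem{CTS}
J.-L. Colliot-Th\'el\`ene and T. Szamuely, Autour de la conjecture de Tate \`a coefficients $\Z_\ell$ pour les vari\'et\'es sur les corps finis, \emph{Clay Math. Proc.} 9 (2010), 83--98.

\bibitem{Deb}
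O. Debarre, Vari\'et\'es rationnellement connexes, S\'eminaire Bourbaki 905, \emph{Ast\'erisque} 290 (2003), 243--266.

\bibitem{dJ}
A. J. de Jong, Smoothness, semi-stability and alterations, \emph{Publ. Math. IH\'ES} 83 (1996), 51--93.

\bibitem{GHS}
T. Graber, J. Harris and J. Starr, Families of rationally connected varieties, \emph{J. Amer. Math. Soc.} 16 (2003), 57--67.

\bibitem{IT}
L. Illusie and M. Temkin, Expos\'e X: Gabber's modification theorem (log smooth case), \emph{Ast\'erisque} 363--364 (2014).

\bibitem{Kahn}
B. Kahn, Classes de cycles motiviques \'etales, \emph{Algebra Number Theory} 6 (2012), 1369--1407.

\bibitem{Kol}
J. Koll\'ar, Fundamental groups of rationally connected varieties, \emph{Michigan Math. J.} 48 (2000), 359--368.

\bibitem{KT}
J. Koll\'ar and Z. Tian, Stable maps of curves and algebraic equivalence of 1-cycles, \emph{Duke Math. J.} 174 (2025).

\bibitem{Mil}
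J. S. Milne, Abelian varieties, in \emph{Arithmetic Geometry}, Springer, 1986, 103--150.

\bibitem{Ott}
J. C. Ottem, A remark on cohomological and Chow decompositions of the diagonal, arXiv:2611.31152.

\bibitem{SS1}
F. Scavia and F. Suzuki, Non-algebraic geometrically trivial cohomology classes over finite fields, arXiv preprint (2022), revised 2024.

\bibitem{SS2}
F. Scavia and F. Suzuki, On direct summands of products of Jacobians over arbitrary fields, arXiv:2507.09821.

\bibitem{SS3}
F. Scavia and F. Suzuki, Vanishing of degree 3 unramified cohomology over finite fields, arXiv:2609.36188.

\bibitem{Sch}
C. Schoen, An integral analog of the Tate conjecture for one-dimensional cycles on varieties over finite fields, \emph{Math. Ann.} 311 (1998), 493--500.

\bibitem{Ser}
J.-P. Serre, Morphismes universels et vari\'et\'e d'Albanese, \emph{S\'eminaire Chevalley} 4 (1958--59), expos\'e 10.

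\bibitem{Tian}
Z. Tian, Space of one cycles and coniveau filtrations, arXiv:2211.15911.

\bibitem{TX}
Z. Tian and Z. Xu, Integral Tate conjecture for one-cycles and local-global principle for rationally connected varieties, arXiv:2612.03876.

\bibitem{Voi13}
C. Voisin, Remarks on curve classes on rationally connected varieties, \emph{Clay Math. Proc.} 18 (2013), 591--599.

\bibitem{Voi15}
C. Voisin, Unirational threefolds with no universal codimension 2 cycle, \emph{Invent. Math.} 201 (2015), 207--237.

\bibitem{Voi22}
C. Voisin, Geometric representability of 1-cycles on rationally connected threefolds, arXiv preprint (2022).

\end{thebibliography}
\end{document}
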